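\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ek}{{\eps_k}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \textit{#2}}
\allowdisplaybreaks

\begin{document}

\title{The Sharp Class of Potentials for the Convergence of the TFDW Energy to the Liquid Drop Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
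\maketitle

\begin{abstract}
Under a sharp interface scaling, the Thomas-Fermi-Dirac-von Weizs\"acker (TFDW) energy is known to $\Gamma$-converge to the liquid drop energy for decaying external potentials in $L^{5/2}+L^\infty$. We find a necessary and sufficient condition for this convergence among all locally integrable decaying potentials. It holds in $L^2+L^\infty$, and the exponent $2$ is optimal. We then identify the limit for every decaying potential in $L^{3/2}+L^\infty$, the usual class of TFDW theory. After subtraction of a constant and along subsequences, it is a liquid drop energy with reduced mass and screened potential, since charge may be trapped at the singularities. Finally, we determine when charge is trapped by an attractive potential.
\end{abstract}

\section{Introduction}

The Thomas-Fermi-Dirac-von Weizs\"acker (TFDW) energy is a density functional for the electrons of an atom or molecule (see \cite{Lieb}). Gamow's liquid drop energy describes a nucleus as a uniformly charged set held together by surface tension (see \cite{CMT}). Aguirre Salazar, Alama and Bronsard \cite{AAB} showed that the second is a sharp interface limit of the first. In their scaling the TFDW energy is
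\[
\E_\eps^V(u):=P_\eps(u)-\int Vu^2+D(u^2,u^2),\qquad P_\eps(u):=\int\Big[\frac\eps2|\nabla u|^2+\frac1{2\eps}W(u)\Big],
\]
on $\HH^M:=\{u\in H^1(\R^3):\|u\|_2^2=M\}$, where
\[
W(u):=u^2\big(|u|^{2/3}-1\big)^2,\qquad D(f,g):=\frac12\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy .
\]
Integrals are over $\R^3$ unless indicated. The limit must allow for mass escaping to infinity. It is defined on the set $\HH_0^M$ of collections $\uu=\{u^i\}_{i=0}^\infty\subset BV(\R^3,\{0,\pm1\})$ with $\sum_i\int|\nabla u^i|<\infty$ and $\sum_i\|u^i\|_2^2=M$, by
\[
\F_0^V(\uu):=\sum_{i=0}^\infty\Big[\frac18\int|\nabla u^i|+D(|u^i|^2,|u^i|^2)\Big]-\int V|u^0|^2 .
\]
Our standing hypothesis on the potential, which may change sign, is only
\begin{equation}\label{HypV}
V\in L^1_{loc}(\R^3),\qquad V(x)\to0\ \text{ as }|x|\to\infty .
\end{equation}
Then $\F_0^V$ is finite and bounded below. We set $\E_\eps^V(u)=+\infty$ if $Vu^2\notin L^1$, and we denote the infima over $\HH^M$ and $\HH_0^M$ by $e_\eps^V(M)$ and $e_0^V(M)$.

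For $\uu\in\HH_0^M$ we write $v_k\to\uu$ if $\|v_k\|_2^2\to M$ and there are points $x_k^i$, with $x_k^0=0$, such that\footnote{In \cite{AAB} this is written as $v_k-\sum_iu^i(\cdot-x_k^i)\to0$ in $L^2$. That form gives $v_k(\cdot+x^i_k)\to u^i$ in $L^1_{loc}$, and then in $L^2_{loc}$ because the masses add up. Conversely, our form gives theirs after the points $x_k^i$ with $i>N_k$ are moved far apart, where $N_k\to\infty$ slowly.}
\[
|x_k^i-x_k^j|\to\infty\quad(i\ne j),\qquad v_k(\cdot+x_k^i)\to u^i\ \text{ in }L^2_{loc}\quad(i\ge0).
\]
We say that $\E_\eps^V$ \emph{$\Gamma$-converges} to $\F_0^V$ if the following hold for every sequence $\ek\to0^+$.
\begin{enumerate}[(i)]
\item If $u_k\in\HH^M$ and $\sup_k\E^V_\ek(u_k)<\infty$, then along a subsequence $u_k\to\uu\in\HH_0^M$ and $\F_0^V(\uu)\le\liminf\E_\ek^V(u_k)$.
\item For each $\uu\in\HH_0^M$ there are $u_k\in\HH^M$ with $u_k\to\uu$ and $\limsup\E_\ek^V(u_k)\le\F_0^V(\uu)$.
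\end{enumerate}

The main theorem of \cite{AAB} states that (i) and (ii) hold for all $M>0$ if $V$ satisfies \eqref{HypV} and $V\in L^{5/2}+L^\infty$. We will use it only for $V=0$. As remarked there, the customary assumption in TFDW theory is $V\in L^{3/2}+L^\infty$; the exponent $5/2$ arises from estimating $\int Vu^2$ by $\|u\|_{10/3}$ alone. Much has since been learned about minimizers. Chodosh and Gianocca \cite{CG} classified those of Gamow's problem. Deng, Hu and Luo \cite{DHL} treated the liquid drop in the fields $Z|x|^{-s}$, and proved the convergence of the atomic binding threshold conjectured in \cite{AAB}. To our knowledge, however, the class of potentials in the $\Gamma$-convergence theorem has not been enlarged. In this paper we determine that class exactly.

Call a ball $B$ \emph{$\eps$-binding} if $\int V\phi^2>\eps\int|\nabla\phi|^2$ for some $\phi\in C_c^\infty(B)$, and define the \emph{binding radius}
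\[
r_\eps(x):=\sup\{s\in(0,1]: B_s(x)\text{ is not $\eps$-binding}\},\qquad\sup\emptyset:=0 .
\]

\begin{Th}\label{Th1}
Let $V$ satisfy \eqref{HypV} and let $M>0$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\E_\eps^V$ $\Gamma$-converges to $\F_0^V$;
\item $\eps^4r_\eps^{-5}\to0$ in $L^1_{loc}(\R^3)$ as $\eps\to0^+$;
\item $e_\eps^V(M)\to e_0^V(M)$ as $\eps\to0^+$.
\end{enumerate}
\end{Th}

Condition (b) does not involve $M$, and it is unchanged if $r_\eps$ is replaced by $r_{c\eps}$. For $V\ge0$ it is therefore a capacitary condition: by Maz'ya's criterion \cite[Chapter 2]{Mazya}, $B$ is not $\eps$-binding when $\int_FV\le\eps\operatorname{cap}(F,B)$ for all compact $F\subset B$, and conversely, up to a factor $4$ in $\eps$.

\begin{Cor}\label{Cor1}
Let $V$ satisfy \eqref{HypV}.
\begin{enumerate}[(a)]
\item $\E^V_\eps$ $\Gamma$-converges to $\F_0^V$ if $t^2|\{V>t\}|\to0$ as $t\to\infty$, and in particular if $V_+\in L^2_{loc}$.
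\item If $V$ is radial and nonincreasing, then $t^2|\{V>t\}|\to0$ is also necessary.
\item $\Gamma$-convergence also holds for $V(x)=v(x_1)\One_{B_1}(x)$, for every $v\in L^1(\R)$.
\end{enumerate}
\end{Cor}

Thus (a) is the best possible condition on the distribution function of $V$, while by (c) no integrability beyond $L^1$ is necessary.

The theorem of \cite{AAB} therefore does not extend as it stands to $L^{3/2}+L^\infty$, and we next find what replaces it. Write
\[
u^*:=\max\{-1,\min\{u,1\}\},\qquad\sigma(u):=(u^2-1)_+,
\]
so that $u^2=|u^*|^2+\sigma(u)$. Fix $R$ with $|V|\le1$ outside $B_R=B_R(0)$, and let $\BB:=B_{R+2}$. For $\sigma=w^2+2w\in L^1$ with $0\le w\in H^1$, let
\[
\G_\eps(\sigma):=P_\eps(1+w)-\int V\sigma+D(\sigma,\sigma),
\]
with the value $+\infty$ if $V\sigma\notin L^1$. Let $\Ss$ be the set of such $\sigma$ with $w\in H_0^1(\BB)$ and $\int\sigma\le M$, and put $g_\eps:=\inf_\Ss\G_\eps\le0$. This is a convex problem. For a finite measure $\nu\ge0$ with compact support, let $V_\nu:=V-\nu*|x|^{-1}$.

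\begin{Th}\label{Th2}
Let $V$ satisfy \eqref{HypV} and $V_+\in L^{3/2}_{loc}$, and let $M>0$. Every sequence tending to $0^+$ has a subsequence $\ek$ for which there is a measure $\nu\ge0$ of mass $m\le M$, supported on the set where $V_+$ is not locally bounded, with the following properties.
\begin{enumerate}[(A)]
\item If $m<M$, then $\E_\ek^V-g_\ek$ converges to $\F_0^{V_\nu}$ on $\HH_0^{M-m}$, in the sense that:
\begin{enumerate}[(i)]
\item if $u_k\in\HH^M$ and $\sup_k[\E_\ek^V(u_k)-g_\ek]<\infty$, then $\sigma(u_k)\rightharpoonup\nu$, and along a subsequence $u_k^*\to\uu\in\HH_0^{M-m}$ and $\F_0^{V_\nu}(\uu)\le\liminf[\E_\ek^V(u_k)-g_\ek]$;
\item for each $\uu\in\HH_0^{M-m}$ there are $u_k\in\HH^M$ with $u_k^*\to\uu$, $\sigma(u_k)\rightharpoonup\nu$ and $\limsup[\E_\ek^V(u_k)-g_\ek]\le\F_0^{V_\nu}(\uu)$.
\end{enumerate}
\item If $m=M$, then no drop remains: $\|u_k^*\|_2\to0$ whenever $u_k\in\HH^M$ and $\E_\ek^V(u_k)-e_\ek^V(M)$ is bounded.
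\end{enumerate}
\end{Th}

Here $\rightharpoonup$ denotes convergence against bounded continuous functions. We call $\nu$ the \emph{trapped charge}.

The mechanism behind both theorems is that a binding ball of radius $s\ll\eps$ supports a spike of height $(\eps/s)^{3/2}$, with energy of order $-\eps^4s^{-2}$. The truncation $u^*$ is taken from \cite{AAB}, where the part of $u$ above the wells is negligible. Here we keep that part, and use the convexity of its energy in the density, as in Thomas-Fermi-von Weizs\"acker theory \cite{BBL}. The binding radius is modelled on the local length scales of Fefferman and Phong \cite{Fef} and Shen \cite{Shen}; conditions on small balls also appear in the work of Maz'ya and Verbitsky \cite{MV} on form boundedness. The lower bounds are proved in section 2, and the constructions are given in section 3.

\subsection*{On Minimizers}

In case (A) it follows in the usual way that
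\[
e_\ek^V(M)=g_\ek+e_0^{V_\nu}(M-m)+o(1),
\]
and that the truncations of minimizers, or of almost minimizers, subconverge to minimizers of $\F_0^{V_\nu}$. It remains to decide when $\nu=0$.

\begin{Th}\label{Th3}
Let $V$ and $M$ be as in Theorem \ref{Th2}.
\begin{enumerate}[(a)]
\item If $V_+^{3/2}\log^{1/2}(2+V_+)\in L^1_{loc}$, in particular if $V_+\in L^p_{loc}$ for some $p>\frac32$, then $\E_\eps^V-g_\eps$ $\Gamma$-converges to $\F_0^V$.
\item If $V\ge0$, then there exist constants $c_\eps$ such that $\E_\eps^V-c_\eps$ $\Gamma$-converges to $\F_0^V$ if and only if $\eps^3r_\eps^{-3}\to0$ in $L^1_{loc}$.
\item Each of the cases $0<m<M$ and $m=M$ occurs, with $\nu=m\delta_0$, for a compactly supported $V\ge0$ such that $V^{3/2}\log^\gamma(2+V)\in L^1$ for all $\gamma<\frac12$.
\end{enumerate}
\end{Th}

For homogeneous potentials we can compute $g_\eps$ to leading order. For $\frac32\le\alpha<2$ let
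\[
\kappa_\alpha:=\sup_{\phi\in H^1(\R^3)}\int\Big[\frac{\phi^2}{|x|^\alpha}-\frac12|\nabla\phi|^2-\frac12|\phi|^{10/3}\Big].
\]

\begin{Cor}\label{Cor2}
Let $V=Z|x|^{-\alpha}$ with $Z>0$ and $0<\alpha<2$. If $\alpha<\frac32$, then $\E_\eps^V$ $\Gamma$-converges to $\F_0^V$. If $\alpha\ge\frac32$, then $0<\kappa_\alpha<\infty$, $\E_\eps^V-g_\eps$ $\Gamma$-converges to $\F_0^V$, and
\[
g_\eps=-(\kappa_\alpha+o(1))\,Z^{\frac2{2-\alpha}}\,\eps^{-\frac{4\alpha-6}{2-\alpha}} .
\]
In particular, for $\alpha=\frac32$ the $\Gamma$-limit of $\E_\eps^V$ is $\F_0^V-\kappa_{3/2}Z^4$.
\end{Cor}

These two results and Corollary \ref{Cor1} are proved in section 4. We do not study the renormalized energy when $V_+\notin L^{3/2}_{loc}$, and we have no analogue of Theorem \ref{Th3}(b) for potentials which change sign.

\section{Compactness and Lower Bound}

Throughout, $V$ satisfies \eqref{HypV} and $\eps$ is small. Positive constants $c,C$ may depend on $V$ and $M$ unless they are called universal, but never on $\eps$.

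For $u\in\HH^M$ let $w=(|u|-1)_+$, so that $\sigma=\sigma(u)=w^2+2w$ and $|\{w>0\}|\le M$. As $W(\pm1)=0$,
\begin{equation}\label{split}
\E_\eps^V(u)=\E_\eps^V(u^*)+\G_\eps(\sigma)+2D(|u^*|^2,\sigma).
\end{equation}
The last term is nonnegative, and $\E_\eps^V(u^*)\ge-C$ since $|\int V|u^*|^2|\le\|V\|_{L^1(B_R)}+M$. The function $w\mapsto W(1+w)=[(1+w)^{5/3}-(1+w)]^2$ is convex on $[0,\infty)$, and for a universal $c_0>0$,
\begin{equation}\label{Wbelow}
W(1+w)\ge2c_0(w^2+w^{10/3}),\qquad w\ge0 .
\end{equation}

We first deal with bounded functions. If $|v_k|\le1$, $\sup_k\|v_k\|_2<\infty$ and $v_k\to v$ in $L^2_{loc}$, then
\begin{equation}\label{cont}
\int Vv_k^2\to\int Vv^2,\qquad v_k^2*|x|^{-1}\to v^2*|x|^{-1}\ \text{ boundedly and locally uniformly.}
\end{equation}
The first limit follows from dominated convergence on balls and the decay of $V$. For the second, split the kernel into its parts near $0$, near infinity, and in between.

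\begin{Prop}\label{bounded}
Let $M>0$ and $\ek\to0^+$.
\begin{enumerate}[(i)]
\item If $v_k\in H^1$, $|v_k|\le1$, $\|v_k\|_2^2\to M$ and $\sup_k\E_\ek^V(v_k)<\infty$, then along a subsequence $v_k\to\uu\in\HH_0^M$ and $\F_0^V(\uu)\le\liminf\E_\ek^V(v_k)$.
\item For each $\uu\in\HH_0^M$ there are $v_k\in H^1$ with $|v_k|\le1$ such that, for every sequence $\lambda_k\to1$, we have $v_k(\lambda_k\cdot)\to\uu$ and $\limsup\E_\ek^V(v_k(\lambda_k\cdot))\le\F_0^V(\uu)$.
\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{cont} and the uniform bound on $\int Vv_k^2$, we may assume $V=0$. A dilation by $\lambda_k\to1$ multiplies each term of $\E^0_\ek$ by a factor tending to $1$, and it preserves convergence to $\uu$ (with translations $x_k^i/\lambda_k$). For (i), dilate $v_k$ to mass $M$ and apply the theorem of \cite{AAB}. For (ii), let $u_k$ be the recovery sequence of \cite{AAB} and take $v_k=u_k^*$. Truncation lowers $\E_\ek^0$, and $\|u_k-u_k^*\|_2^2\le C\ek$ by \eqref{Wbelow}.
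\end{proof}

Next we consider the binding radius. A ball containing a binding ball is binding, so $r_\eps$ is $1$-Lipschitz. By Poincar\'e's inequality, $r_\eps\ge\sqrt\eps$ outside $B_{R+1}$. Hence condition (b) of Theorem \ref{Th1} is equivalent to $\eps^4\int_\BB r_\eps^{-5}\to0$. Moreover, if this integral is finite then $r_\eps$ has no zeros. The next Lemma is an application of the IMS localization formula \cite{Simon}.

\begin{Lem}\label{IMS}
If $r_\eps>0$ everywhere, then for all $\phi\in H^1$ with $V\phi^2\in L^1$,
\[
\int V\phi^2\le\eps\int|\nabla\phi|^2+C\eps\int r_\eps^{-2}\phi^2,
\]
with $C$ universal.
\end{Lem}

\begin{proof}
Write $r=r_\eps$ and take a maximal family of disjoint balls $B_{r(x_j)/20}(x_j)$. Since $r$ is $1$-Lipschitz, the balls $B_{r(x_j)/4}(x_j)$ cover $\R^3$ and the balls $B_{r(x_j)/2}(x_j)$ have bounded overlap. So there are smooth $\chi_j$, compactly supported in the latter balls, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le Cr^{-2}$. These balls are not binding. By truncation and mollification, $\int V(\chi_j\phi)^2\le\eps\int|\nabla(\chi_j\phi)|^2$. Now sum over $j$, using $\sum|\nabla(\chi_j\phi)|^2=|\nabla\phi|^2+\phi^2\sum|\nabla\chi_j|^2$.
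\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}, (b) implies (a)]
The upper bound is Proposition \ref{bounded}(ii), with $\lambda_k$ chosen to give mass $M$. For the lower bound, let $u\in\HH^M$ have finite energy. Write $\sigma=f^2+h$, with $f=w+\min\{w,1\}$. Then
\[
f\le\min\{2w,|u|\},\qquad|\nabla f|\le2|\nabla w|,\qquad|h|\le2\min\{w,1\}.
\]
With $r=r_{\eps/16}$, Lemma \ref{IMS} gives
\[
\int Vf^2\le\frac\eps4\int|\nabla w|^2+C\eps\int r^{-2}w^2 .
\]
Outside $\BB$ we have $\eps r^{-2}\le16$. In $\BB$ we use Young's inequality,
\[
C\eps r^{-2}w^2\le\frac{c_0}\eps w^{10/3}+C'\eps^4r^{-5}.
\]
For the remaining term, taking $t=\eps^{-1/4}$,
\[
\int|Vh|\le2\int_{\{|V|>t\}}|V|+2t\sqrt M\,\|w\|_2\le\frac{c_0}{4\eps}\|w\|_2^2+o(1).
\]
By \eqref{Wbelow} and (b), it follows that $\G_\eps(\sigma)\ge\frac{c_0}{2\eps}\|w\|_2^2-o(1)$, uniformly in $u$. Thus \eqref{split} yields
\[
\E_\eps^V(u)\ge\E_\eps^V(u^*)+\frac{c_0}{2\eps}\|u-u^*\|_2^2-o(1).
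\]
If $\sup_k\E^V_\ek(u_k)<\infty$, then $\|u_k-u_k^*\|_2\to0$, and we conclude by applying Proposition \ref{bounded}(i) to $u_k^*$.
\end{proof}

For the rest of this section we assume $V_+\in L^{3/2}_{loc}$. Since $\G_\eps$ may now diverge to $-\infty$, we need to cut off $\sigma$ with an error which does not depend on its energy.

\begin{Lem}\label{cutoff}
Let $\sigma=w^2+2w$ with $\G_\eps(\sigma)<\infty$, and let $\psi:\R^3\to[0,1]$ be Lipschitz. Put $\hat w=(1-\psi^2)w$ and $\hat\sigma=\hat w^2+2\hat w$. Then $0\le\sigma-\hat\sigma\le2\psi^2(w+w^2)$, and
\[
\G_\eps(\sigma)-\G_\eps(\hat\sigma)\ge\int\Big[\frac\eps4|\nabla(\psi w)|^2+\frac{c_0}\eps\psi^2(w^2+w^{10/3})-3\eps|\nabla\psi|^2w^2-2V_+\psi^2(w+w^2)\Big].
\]
\end{Lem}

\begin{proof}
The first claim is immediate. It bounds the change in the term with $V$, and shows that the Coulomb term decreases. By Cauchy-Schwarz, $|\nabla\hat w|^2\le(1-\psi^2)|\nabla w|^2+4w^2|\nabla\psi|^2$. Also $\psi^2|\nabla w|^2\ge\frac12|\nabla(\psi w)|^2-w^2|\nabla\psi|^2$. Finally, $W(1+w)-W(1+\hat w)\ge\psi^2W(1+w)$ by convexity, and we apply \eqref{Wbelow}.
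\end{proof}

Tile $\R^3$ by closed cubes $Q$ of side $\eps$. Let $S_\eps$ be the union of those with $\int_QV_+^{3/2}>\eps^{7/4}$, and let $A_\eps:=\{x:\dist(x,S_\eps)\le\eps\}$. If $V_+$ is bounded on a neighborhood of a compact set, then $A_\eps$ avoids that set for small $\eps$. Likewise $A_\eps\subset B_{R+1}$. There are at most $C\eps^{-7/4}$ cubes in $S_\eps$, so
\begin{equation}\label{Asmall}
|\{x:\dist(x,A_\eps)\le\eps\}|\le C\eps^{5/4}.
\end{equation}

\begin{Lem}\label{local}
Let $\sigma\in\Ss$, or $\sigma=\sigma(u)$ with $u\in\HH^M$, and assume $\G_\eps(\sigma)<\infty$. Then there is $\sigma'\in\Ss$, with $\sigma'\le\sigma$ and $\sigma'=0$ outside $A_\eps$, such that
\[
\G_\eps(\sigma)\ge\G_\eps(\sigma')+\frac c\eps\|\sigma-\sigma'\|_1^2-C\eps^{1/6}.
\]
\end{Lem}

\begin{proof}
Apply Lemma \ref{cutoff} with $\psi=\zeta^3$ and $\zeta=\min\{1,\dist(\cdot,S_\eps)/\eps\}$, and let $\sigma'=\hat\sigma$. As in the estimates of Keller and Osserman \cite{Keller,Oss}, the power of $\zeta$ lets the nonlinearity absorb the cut-off error:
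\[
3\eps|\nabla\psi|^2w^2\le\frac{27}\eps\zeta^4w^2\One_{A_\eps}\le\frac{c_0}\eps\psi^2w^{10/3}+\frac C\eps\One_{A_\eps}.
\]
Let $X=\int[\eps|\nabla(\psi w)|^2+\eps^{-1}\psi^2w^2]$. The function $\psi$ vanishes on $S_\eps$, and on every other cube $\|V_+\|_{L^{3/2}(Q)}\le\eps^{7/6}$. The Sobolev inequality $\|\phi\|_{L^6(Q)}^2\le C\int_Q(|\nabla\phi|^2+\eps^{-2}\phi^2)$ therefore gives
\[
\int V_+\psi^2w^2\le C\eps^{1/6}X .
\]
Since $|\{w>0\}|\le C$, we have $\int_{\{w>0\}}V_+\le C$, and hence $\int V_+\psi^2w\le C(\eps^{1/6}X)^{1/2}$. Together with \eqref{Asmall}, these estimates show that
\[
\G_\eps(\sigma)-\G_\eps(\sigma')\ge cX-C\eps^{1/6}.
\]
Lastly, $\|\sigma-\sigma'\|_1\le2\int\psi^2(w+w^2)\le C\|\psi w\|_2\le C(\eps X)^{1/2}$.
\end{proof}

\begin{Lem}\label{convex}
$\G_\eps$ is convex on the convex set $\Ss$, and has a unique minimizer $\sigma_\eps$ there. Moreover,
\[
\G_\eps(\tau)\ge g_\eps+\frac c\eps\|\tau-\sigma_\eps\|_1^2\qquad\text{for all }\tau\in\Ss .
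\]
\end{Lem}

\begin{proof}
As $V_+\in L^{3/2}(\BB)$, the term $\int V_+(w^2+2w)$ is weakly continuous on $H_0^1(\BB)$, and on $\Ss$ it is at most $\frac\eps4\|\nabla w\|_2^2$ plus a constant depending on $\eps$. The other terms are nonnegative and weakly lower semicontinuous. So a minimizer $\sigma_\eps$ exists.

The maps $\tau\mapsto\int|\nabla\sqrt{1+\tau}|^2$ and $\tau\mapsto D(\tau,\tau)$ are convex \cite[Theorems 7.8 and 9.8]{LL}. With $\rho=1+\tau\ge1$,
\[
\frac{d^2}{d\tau^2}W(\sqrt{1+\tau})=\frac{10}9\rho^{-1/3}-\frac89\rho^{-2/3}\ge\frac29\rho^{-1/3}.
\]
Therefore
\[
\G_\eps(\tau)-g_\eps\ge\G_\eps(\tau)+\G_\eps(\sigma_\eps)-2\G_\eps\Big(\frac{\tau+\sigma_\eps}2\Big)\ge\frac c\eps\int_\BB\frac{(\tau-\sigma_\eps)^2}{(1+\tau+\sigma_\eps)^{1/3}} .
\]
We conclude by Cauchy-Schwarz, since $\int_\BB(1+\tau+\sigma_\eps)^{1/3}\le|\BB|+2M$.
\end{proof}

Applying Lemma \ref{local} to $\sigma_\eps$, we obtain $\sigma_\eps'\in\Ss$, vanishing outside $A_\eps$, with
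\begin{equation}\label{sigmaprime}
\G_\eps(\sigma_\eps')=g_\eps+o(1),\qquad\|\sigma_\eps'-\sigma_\eps\|_1\to0 .
\end{equation}
We now define the trapped charge. Pass to a subsequence $\ek$ along which $\sigma_\ek$ converges weakly as a measure on $\overline\BB$, and set
\begin{equation}\label{defnu}
\nu:=\lim_{k\to\infty}\sigma_\ek,\qquad m:=\nu(\R^3)\le M .
\end{equation}
By \eqref{sigmaprime} and the location of $A_\eps$, $\nu$ is supported where $V_+$ is not locally bounded.

\begin{proof}[Proof of Theorem \ref{Th2}(A)(i)]
Let $\sigma_k=\sigma(u_k)$. By \eqref{split} and Lemmas \ref{local} and \ref{convex},
\[
\E_\ek^V(u_k)-g_\ek\ge\E_\ek^V(u_k^*)+2D(|u_k^*|^2,\sigma_k)+\frac c\ek\|\sigma_k-\sigma_\ek\|_1^2-o(1).
\]
Hence $\|\sigma_k-\sigma_\ek\|_1\to0$ and $\E_\ek^V(u_k^*)$ is bounded. In particular $\sigma_k\rightharpoonup\nu$ and $\|u_k^*\|_2^2\to M-m>0$. By Proposition \ref{bounded}(i), along a subsequence $u_k^*\to\uu\in\HH_0^{M-m}$ and $\F_0^V(\uu)\le\liminf\E_\ek^V(u_k^*)$. By \eqref{cont},
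\begin{equation}\label{cross}
2D(|u_k^*|^2,\sigma_k)\to\int\big(|u^0|^2*|x|^{-1}\big)\,d\nu=\F_0^{V_\nu}(\uu)-\F_0^V(\uu),
\end{equation}
and the lower bound follows.
\end{proof}

\section{Upper Bound}

In this section we complete the proofs of Theorems \ref{Th1} and \ref{Th2} by attaching spikes to the sequences of Proposition \ref{bounded}(ii). The mass will be adjusted by means of the following fact. If continuous functions $\mu_k(\lambda)$ converge pointwise to $a\lambda^{-3}+M-a$, with $a>0$, then by the intermediate value theorem there are $\lambda_k\to1$ with $\mu_k(\lambda_k)=M$ for all large $k$.

\begin{proof}[Proof of Theorem \ref{Th1}, concluded]
That (a) implies (c) follows by applying the upper bound to any $\uu$ and the lower bound to almost minimizers. Assume now that (b) fails. We will show that (c) fails.

\step{1}{Choosing binding balls.}
We claim that there are $a>0$ and a sequence $\delta=\delta_k\to0^+$ such that, for each $k$, there is a finite family of disjoint $\delta$-binding balls $B_{2\rho_j}(x_j)\subset B_{R+3}$ with
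\begin{equation}\label{packing}
\delta^4\sum_j\rho_j^{-2}\ge a .
\end{equation}
Take $\delta_k\to0^+$ along which $\delta^4\int_\BB r^{-5}$ is bounded away from zero, where $r=r_\delta$. If $r$ has a zero, a single ball about it with $\rho_1=\delta^2$ will do.

Otherwise, $r$ has a positive minimum on the compact set $K=\overline\BB\cap\{r\le\frac12\}$. Choose $x_1,x_2,\dots$ successively, where $x_j$ minimizes $r$ among the $x\in K$ for which $B_{2r(x)}(x)$ is disjoint from the balls already chosen, and put $\rho_j=r(x_j)$. The process terminates, and each $B_{2\rho_j}(x_j)$ is binding. Given $x\in K$, let $j$ be the first index for which $B_{2r(x)}(x)$ meets $B_{2\rho_j}(x_j)$. Then $\rho_j\le r(x)$ and $|x-x_j|<4r(x)$. Thus
\[
\int_Kr^{-5}\le\sum_j\int\max\Big\{\rho_j,\frac{|x-x_j|}4\Big\}^{-5}dx\le C\sum_j\rho_j^{-2}.
\]
Since $\delta^4\int_{\BB\setminus K}r^{-5}\to0$, the claim follows.

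\step{2}{Spikes with negative energy and vanishing mass.}
Let $\theta_0$ be a small universal constant, fixed below, and let $y=\theta_0a$. By \eqref{packing} there is $\theta=\theta_k\le\theta_0$ with $\theta\delta^4\sum\rho_j^{-2}=y$. Choose Lipschitz functions $\phi_j\ge0$, compactly supported in $B_{2\rho_j}(x_j)$, with
\[
\int V\phi_j^2>\delta\int|\nabla\phi_j|^2=\theta\delta^4\rho_j^{-2}.
\]
By the H\"older and Sobolev inequalities, $\int\phi_j^{10/3}\le C\rho_j^{4/3}\|\nabla\phi_j\|_2^{10/3}=C\theta^{5/3}\delta^5\rho_j^{-2}$. So $\phi=\sum\phi_j$ satisfies
\[
\int V\phi^2>y=\delta\int|\nabla\phi|^2,\qquad\int\phi^{10/3}\le C\theta_0^{2/3}\delta y .
\]
Let $z_k=\min\{\phi,2(\phi-1)_+\}$ and $\ek=\delta_k/8$. Then $z_k=0$ where $\phi\le1$, and $z_k=\phi$ where $\phi\ge2$. Also $|\nabla z_k|\le2|\nabla\phi|$ and $W(z_k)\le2\phi^{10/3}$. Fixing $\theta_0$ small, we obtain
\[
P_\ek(z_k)\le\frac y4+C\theta_0^{2/3}y\le\frac y2 .
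\]
The functions $\phi$ are supported in $B_{R+3}$ and tend to $0$ in $L^{10/3}$. Hence $z_k\to0$ in $L^2\cap L^{12/5}$, and by dominated convergence
\[
\int Vz_k^2\ge\int V\phi^2-\int|V|\min\{\phi,2\}^2\ge y-o(1).
\]

\step{3}{Superposition.}
Let $\uu\in\HH_0^M$, and take $v_k$ from Proposition \ref{bounded}(ii). Put $\tilde v_k=|v_k(\lambda_k\cdot)|$ and $u_k=\max\{\tilde v_k,z_k\}$, with $\lambda_k\to1$ chosen so that $u_k\in\HH^M$. Then
\[
P_\ek(u_k)\le P_\ek(\tilde v_k)+P_\ek(z_k),\qquad u_k^2=\tilde v_k^2+z_k^2-\min\{\tilde v_k,z_k\}^2 .
\]
We have $\int|V|\min\{\tilde v_k,z_k\}^2\to0$ by dominated convergence. By the Hardy-Littlewood-Sobolev inequality, $D(u_k^2,u_k^2)\le D(\tilde v_k^2,\tilde v_k^2)+o(1)$. Therefore $\limsup\E_\ek^V(u_k)\le\F_0^V(\uu)-y/2$. As $y$ does not depend on $\uu$, we conclude that $\limsup e_\ek^V(M)\le e_0^V(M)-y/2$.
\end{proof}

We return to the case $V_+\in L^{3/2}_{loc}$.

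\begin{Lem}\label{glue}
Let $\tau_k\in\Ss$ vanish outside $A_\ek$ and satisfy $\G_\ek(\tau_k)<\infty$. Assume $\tau_k\rightharpoonup\mu$, with $m':=\mu(\R^3)<M$. Then for each $\uu\in\HH_0^{M-m'}$ there are $u_k\in\HH^M$ (for large $k$) with $\sigma(u_k)=\tau_k$, $u_k^*\to\uu$, and
\[
\limsup_{k\to\infty}\big[\E_\ek^V(u_k)-\G_\ek(\tau_k)\big]\le\F_0^{V_\mu}(\uu).
\]
\end{Lem}

\begin{proof}
Take $v_k$ from Proposition \ref{bounded}(ii), with mass $M-m'$. Let $z_k=\max\{-1,1-2\dist(\cdot,A_\ek)/\ek\}$, and define
\[
u_k:=\max\{v_k(\lambda_k\cdot),z_k\}+\sqrt{1+\tau_k}-1 .
\]
The maximum equals $1$ on $A_\ek$. So it coincides with $u_k^*$, and $\sigma(u_k)=\tau_k$. By \eqref{Asmall}, $u_k^*$ differs from $v_k(\lambda_k\cdot)$ only on a subset of $\BB$ of measure $O(\eps_k^{5/4})$, on which its $P_\ek$ energy density is at most $C/\ek$. We may therefore choose $\lambda_k\to1$ so that $u_k\in\HH^M$, and then
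\[
u_k^*\to\uu,\qquad\E_\ek^V(u_k^*)\le\E_\ek^V(v_k(\lambda_k\cdot))+o(1).
\]
The Lemma follows from \eqref{split}, the last term there converging as in \eqref{cross}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}(A)(ii) and (B)]
Part (A)(ii) is Lemma \ref{glue} with $\tau_k=\sigma_\ek'$, in view of \eqref{sigmaprime}.

For (B), let $m=M$ and $\E_\ek^V(u_k)\le e_\ek^V(M)+C$, and suppose that $\|u_k^*\|_2^2\ge a>0$ along a subsequence. Apply Lemma \ref{local} to $\sigma(u_k)$ to obtain $\sigma_k'$. By \eqref{split},
\[
\G_\ek(\sigma_k')\le e_\ek^V(M)+C .
\]
Since $\int\sigma_k'\le M-a$ while $\int\sigma_\ek\to M$, Lemma \ref{convex} gives $\G_\ek(\sigma_k')-g_\ek\to\infty$. Let $\tau_k=\frac12(\sigma_k'+\sigma_\ek')$. Its mass is at most $M-a/2$, so Lemma \ref{glue} applies along a further subsequence. By convexity and \eqref{sigmaprime},
\[
e_\ek^V(M)\le\G_\ek(\tau_k)+C\le\G_\ek(\sigma_k')-\tfrac12\big[\G_\ek(\sigma_k')-g_\ek\big]+C' .
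\]
The last two displays contradict each other for large $k$.
\end{proof}

\section{Minimizers}

In this section we estimate the mass and energy of the minimizer $\sigma_\eps$, and deduce the remaining results. We begin by relating the binding radius to the size of $V$. Let $\Theta(t):=\int_{\{V>t\}}V^{3/2}$.

\begin{Lem}\label{size}
Let $V_+\in L^{3/2}_{loc}$. Then $r_\eps>0$ everywhere, $|\{r_\eps<\eps^{3/4}\}|\to0$, and with $C$ universal,
\[
\limsup_{\eps\to0^+}\eps^4\!\int_\BB r_\eps^{-5}\le C\limsup_{t\to\infty}t\,\Theta(t)^2,\qquad
\limsup_{\eps\to0^+}\eps^3\!\int_\BB r_\eps^{-3}\le C\limsup_{t\to\infty}(\log t)\,\Theta(t)^2 .
\]
\end{Lem}

\begin{proof}
Let $r_\eps(x)<s\le1$ and $t=\eps s^{-2}$. By the Poincar\'e and Sobolev inequalities, some $\phi\in C_c^\infty(B_s(x))$ satisfies
\[
\eps\|\nabla\phi\|_2^2<\int V\phi^2\le\Big[\frac\eps{\pi^2}+C\Big(\int_{B_s(x)\cap\{V>t\}}V^{3/2}\Big)^{2/3}\Big]\|\nabla\phi\|_2^2 .
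\]
So the last integral is at least $c_1\eps^{3/2}$, with $c_1$ universal. Hence $\{r_\eps<s\}$ is empty if $\Theta(t)<c_1\eps^{3/2}$. Integrating in $x$, we also find
\[
|\{r_\eps<s\}|\le Cs^3\eps^{-3/2}\Theta(\eps s^{-2}).
\]
As $\Theta(t)\to0$ for $t\to\infty$, the first two claims follow.

Now let $p\in\{3,5\}$. We integrate $r_\eps^{-p}\le\eps^{-3p/4}+p\int_0^{\eps^{3/4}}\One_{\{r_\eps<s\}}s^{-p-1}ds$ over $\BB$ and substitute $t=\eps s^{-2}$. This gives
\[
\eps^{\frac{p+3}2}\int_\BB r_\eps^{-p}\le o(1)+C\eps^{3/2}\int_{T}t^{\frac{p-5}2}\Theta(t)\,dt,\qquad T=\{t\ge\eps^{-1/2}:\Theta(t)\ge c_1\eps^{3/2}\}.
\]
If $p=5$ and $\Theta(t)\le\omega t^{-1/2}$ for large $t$, then $t\le C\omega^2\eps^{-3}$ on $T$. If $p=3$ and $\Theta(t)\le\omega(\log t)^{-1/2}$ for large $t$, then $\log t\le C\omega^2\eps^{-3}$ on $T$. In both cases the last term is at most $C\omega^2$.
\end{proof}

We will also use the following observation. Since the first Dirichlet eigenvalue of $B_s$ is $\pi^2s^{-2}<10s^{-2}$,
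\begin{equation}\label{well}
V\ge10\eps s^{-2}\ \text{ on }B_s\quad\Longrightarrow\quad r_\eps(x)\le|x|+s .
\end{equation}

\begin{proof}[Proof of Corollary \ref{Cor1}]
(a) Summing over dyadic levels, the hypothesis gives $t^{1/2}\Theta(t)\to0$. Now apply Lemma \ref{size} and Theorem \ref{Th1}.

(b) If the condition fails, there are $a>0$ and $s_j\to0$ with $V\ge as_j^{-3/2}$ on $B_{s_j}$. For $\eps_j=a\sqrt{s_j}/10$, \eqref{well} gives $\eps_j^4\int_{B_{s_j}}r_{\eps_j}^{-5}\ge ca^4$.

(c) For $\phi\in C_c^\infty(B_s(x))$ we have $\phi^2\le2s\int_\R|\partial_1\phi|^2dx_1$. So $r_\eps(x)<s\le1$ implies $2s\int_{x_1-s}^{x_1+s}|v|>\eps$. It follows that $|\BB\cap\{r_\eps<s\}|\le Cs^2/\eps$. It also follows that, for each $L$, $r_\eps\ge L\eps$ once $\eps$ is small. Therefore
\[
\eps^4\int_\BB r_\eps^{-5}\le C\eps^4+C\eps^3\int_{L\eps}^1s^{-4}ds\le C\eps^4+CL^{-3},
\]
and $L$ is arbitrary.
\end{proof}

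The next Proposition bounds the trapped mass from both sides. We write $r_\eps^+$ for the binding radius of $V_+$.

\begin{Prop}\label{mass}
Let $V_+\in L^{3/2}_{loc}$, and let $\ek$ and $m$ be as in \eqref{defnu}. There are universal constants $c,C$ such that
\begin{equation}\label{mupper}
m\le C\liminf_{k\to\infty}\eps_k^3\int_\BB(r^+_{\ek/12})^{-3},
\end{equation}
and, if $V\ge0$,
\begin{equation}\label{mlower}
m\ge\min\Big\{M,\ c\limsup_{k\to\infty}\eps_k^3\int_\BB r_\ek^{-3}\Big\}.
\end{equation}
\end{Prop}

\begin{proof}
Write $\eps=\ek$ and $\sigma_\eps=w^2+2w$. All constants $c,C$ in this proof are universal.

\step{1}{The upper bound.}
Apply Lemma \ref{cutoff} to $\sigma_\eps$, with $r=r_{\eps/12}^+$ and $\psi=\min\{1,r/\eps\}$. Its left side is nonpositive by minimality. We have $|\nabla\psi|\le1/\eps$, $\psi/r\le1/\eps$ and $2\psi^2(w+w^2)\le\One_\BB+3(\psi w)^2$. By Lemma \ref{IMS} for $V_+$,
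\[
3\int V_+(\psi w)^2\le\frac\eps4\int|\nabla(\psi w)|^2+\frac C\eps\int w^2 .
\]
Therefore $\int\psi^2w^{10/3}\le C\int w^2+o(1)\le Cm+o(1)$. By H\"older's inequality,
\[
\int_{A_\eps}w^2\le\Big(\int\psi^2w^{10/3}\Big)^{3/5}\Big(\int_{A_\eps}\psi^{-3}\Big)^{2/5}\le(Cm+o(1))^{3/5}\Big(|A_\eps|+\eps^3\int_\BB r^{-3}\Big)^{2/5}.
\]
The left side tends to $m$, by \eqref{sigmaprime} and because $\int_{A_\eps}w\le(M|A_\eps|)^{1/2}\to0$. This proves \eqref{mupper}.

\step{2}{A differential inequality.}
Now let $V\ge0$ and $m<M$. For large $k$ the mass constraint is not active, so we may add to $w$ small nonnegative functions in $C_c^\infty(\BB)$. Let $U=1+w$ and $\Phi=\sigma_\eps*|x|^{-1}$. Since $W'(U)\le4U^{7/3}$ for $U\ge1$, we obtain
\[
-\Delta U+\Big(\frac2{\eps^2}U^{4/3}+\frac2\eps\Phi\Big)U\ge\frac2\eps VU\quad\text{in }\BB .
\]
Let $\beta\in(0,1)$ be a small constant, depending only on $M$. Fix $x_0$ with $d:=2r_\eps(x_0)\le\beta\eps$. Then $B_{2d}(x_0)\subset\BB$, and $B_d(x_0)$ is binding. With $x=x_0+dy$, define
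\[
\tilde U(y)=(d/\eps)^{3/2}U(x),\qquad\tilde V(y)=d^2V(x)/\eps,\qquad\tilde\Phi(y)=2d^2\Phi(x)/\eps .
\]
Then
\[
-\Delta\tilde U+(2\tilde U^{4/3}+\tilde\Phi)\tilde U\ge2\tilde V\tilde U\quad\text{in }B_2,
\]
and $\int\tilde V\phi^2>\int|\nabla\phi|^2$ for some $\phi\in C_c^\infty(B_1)$. Moreover, $\tilde\Phi$ is the Newtonian potential of a mass at most $2M\beta$, so $\|\tilde\Phi\|_{L^2(B_2)}\le CM\beta$.

\step{3}{Mass near each point.}
We claim that, for $\beta$ small,
\begin{equation}\label{quantum}
\int_{B_{r_\eps(x_0)/4}(x_0)}U^2=\eps^3\int_{B_{1/8}}\tilde U^2\ge c\eps^3 .
\end{equation}
Let $G$ be the Dirichlet Green operator of $B_2$. Put $f=2\tilde V\tilde U\One_{B_1}\in L^{6/5}$ and $\Lambda=\int f>0$. For $0<\theta\le1$ set
\[
p=\theta Gf,\qquad v=\min\{\tilde U,p\}\in H_0^1(B_2),\qquad q=2p^{4/3}+\tilde\Phi .
\]
Considering the sets $\{\tilde U<p\}$ and $\{\tilde U\ge p\}$, Kato's inequality \cite{Kato} gives
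\begin{equation}\label{super}
-\Delta v+qv\ge\theta f\quad\text{in }B_2 .
\end{equation}
The Green function lies in $L^s(B_2)$ for $s<3$, uniformly in its pole. So $\|p\|_{7/3}\le C\theta\Lambda$, and with norms taken on $B_2$,
\begin{equation}\label{qsmall}
\|q\|_{3/2}\le C\big[(\theta\Lambda)^{4/3}+M\beta\big],\qquad\|qv\|_1\le C\theta\Lambda\big[(\theta\Lambda)^{4/3}+M\beta\big].
\end{equation}

First take $\theta=1$. On $B_1$ the function $v$ has a positive lower bound, and $f\ge2\tilde Vv$. Test \eqref{super} with $\phi^2/v$, and use $\nabla v\cdot\nabla(\phi^2/v)\le|\nabla\phi|^2$. We find
\[
2\int|\nabla\phi|^2<2\int\tilde V\phi^2\le\int|\nabla\phi|^2+\int q\phi^2\le\big(1+C\|q\|_{3/2}\big)\int|\nabla\phi|^2 .
\]
If $M\beta$ is small, \eqref{qsmall} then shows that $\Lambda\ge\Lambda_0$ for a universal $\Lambda_0>0$.

Next take $\theta=\Lambda_1/\Lambda$, with $\Lambda_1\le\Lambda_0$. Test \eqref{super} with $G\One_{B_{1/8}}$, which is bounded, and is at least $c$ on $B_1$. This gives
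\[
\int_{B_{1/8}}\tilde U\ge\int_{B_{1/8}}v\ge c\Lambda_1-C\Lambda_1\big[\Lambda_1^{4/3}+M\beta\big].
\]
Fixing $\Lambda_1$ and $M\beta$ small, we obtain \eqref{quantum} by Cauchy-Schwarz.

\step{4}{Integration.}
Write $r=r_\eps$. Multiply \eqref{quantum} by $r(x_0)^{-3}$ and integrate over $E=\{r\le\beta\eps/2\}$. If $|x-x_0|<r(x_0)/4$, then $\frac34r(x_0)\le r(x)\le\frac54r(x_0)$. So by Fubini's theorem and Lemma \ref{size},
\[
c\eps^3\int_Er^{-3}\le C\int_{\{r<\beta\eps\}}U^2\le C\int\sigma_\eps+C|\{r<\beta\eps\}|=Cm+o(1).
\]
Finally, $\eps^3\int_{\BB\setminus E}r^{-3}\le\eps^{3/4}|\BB|+8\beta^{-3}|\{r<\eps^{3/4}\}|\to0$, and \eqref{mlower} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Note that $\|u-u^*\|_2^2\le\int\sigma(u)$. Hence, if $m=0$ for every subsequence as in \eqref{defnu}, then $\int\sigma_\eps\to0$, and Theorem \ref{Th2}(A) says that $\E_\eps^V-g_\eps$ $\Gamma$-converges to $\F_0^V$. By \eqref{mupper} and Lemma \ref{size} for $V_+$,
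\begin{equation}\label{mTheta}
m\le C\limsup_{t\to\infty}(\log t)\,\Theta(t)^2 .
\end{equation}
Under the hypothesis of (a) the right side vanishes, which proves (a).

Sufficiency in (b) follows from \eqref{mupper}. If the condition in (b) fails, then \eqref{mlower} provides a sequence $\ek$ with $m>0$. Let $u_k\in\HH^M$ satisfy $\E_\ek^V(u_k)\le e_\ek^V(M)+1$. By Theorem \ref{Th2}, $\|u_k^*\|_2^2\to M-m$. Suppose that $\E_\eps^V-c_\eps$ $\Gamma$-converged to $\F_0^V$. Then along a subsequence $u_k\to\uu\in\HH_0^M$. Since $|u^i|\le1$, we would have $u_k^*(\cdot+x_k^i)\to u^i$ in $L^2_{loc}$ for all $i$, and so $\|u_k^*\|_2^2\to M$. This is a contradiction.

For (c), let $b>0$ and define
\[
\eps_j=2^{-j},\qquad s_j=\exp(-b\eps_j^{-3}),\qquad t_j=10\eps_js_j^{-2},\qquad V=\sup_{j\ge1}t_j\One_{B_{s_j}} .
\]
We have $t_j^{3/2}|B_{s_j}|=C\eps_j^{3/2}$ and $\log t_j\le2b\eps_j^{-3}+3$. For $0\le\gamma<\frac12$ the series $\sum\eps_j^{3/2-3\gamma}$ converges, so $V^{3/2}\log^\gamma(2+V)\in L^1$. If $j$ is the least index with $t_j>t$, then $\Theta(t)\le C\eps_j^{3/2}$. Hence the right side of \eqref{mTheta} is at most $Cb$. On the other hand, by \eqref{well},
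\[
\eps_j^3\int_\BB r_{\eps_j}^{-3}\ge\eps_j^3\int_{B_1}(|x|+s_j)^{-3}dx\to4\pi b .
\]
Along a subsequence of $\eps_j$ we thus have $\min\{M,cb\}\le m\le Cb$, with universal $c,C$. Also $\nu=m\delta_0$, since $V$ is bounded away from the origin. Small $b$ gives $0<m<M$, and large $b$ gives $m=M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor2}]
The $\Gamma$-convergence follows from Corollary \ref{Cor1}(a) and Theorem \ref{Th3}(a). Let $\frac32\le\alpha<2$. The function $|x|^{-\alpha}$ is the sum of a small element of $L^{3/2}$ and an element of $L^{5/2}$, so $\kappa_\alpha<\infty$. Wide test functions of small amplitude show that $\kappa_\alpha>0$.

Let $\ell=(\eps/Z)^{1/(2-\alpha)}$, so that $\ell/\eps\to0$. For $w(x)=(\eps/\ell)^{3/2}\phi(x/\ell)$ with $\phi\ge0$,
\begin{equation}\label{scale}
\int\Big[\frac\eps2|\nabla w|^2+\frac{w^{10/3}}{2\eps}-Vw^2\Big]=\frac{\eps^4}{\ell^2}\int\Big[\frac12|\nabla\phi|^2+\frac12\phi^{10/3}-\frac{\phi^2}{|x|^\alpha}\Big].
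\end{equation}
We must show that $g_\eps=-(\kappa_\alpha+o(1))\eps^4\ell^{-2}$. Note that $\eps^4\ell^{-2}$ is bounded away from zero, as $\alpha\ge\frac32$.

For the upper bound, take $\phi$ Lipschitz with compact support, and let $\sigma=w^2+2w\ge w^2$. Then $\int\sigma=O(\eps^3)$ and $D(\sigma,\sigma)=O(\eps^6/\ell)=o(\eps^4\ell^{-2})$. Moreover,
\[
\int W(1+w)\le\int_{\{w>0\}}(1+w)^{10/3}=(1+o(1))\int w^{10/3}.
\]
By \eqref{scale} and density, $\limsup\eps^{-4}\ell^2g_\eps\le-\kappa_\alpha$.

For the lower bound, fix $\eta\in(0,1)$. There are constants $K$ and $C_\eta$ such that, for all $w\ge0$,
\[
W(1+w)\ge(1-\eta)(w-K)_+^{10/3},\qquad w^2+2w\le(1+\eta)(w-K)_+^2+C_\eta .
\]
Write $\sigma_\eps'=w^2+2w$, and recall that $w=0$ outside $A_\eps$. Applying \eqref{scale} to $(w-K)_+$, with $Z$ replaced by $\frac{1+\eta}{1-\eta}Z$, we obtain
\[
\G_\eps(\sigma_\eps')\ge-(1-\eta)\Big(\frac{1+\eta}{1-\eta}\Big)^{\frac2{2-\alpha}}\kappa_\alpha\frac{\eps^4}{\ell^2}-C_\eta\int_{A_\eps}V .
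\]
The last integral tends to zero by \eqref{Asmall}. We conclude by using \eqref{sigmaprime} and letting $\eta\to0$.
\end{proof}

\end{document}
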